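# THE RANGE OF THE LAW OF LARGE NUMBERS AND OF THE CENTRAL LIMIT THEOREM FOR RANDOM SOLITONS OF THE FOCUSING NONLINEAR SCHRÖDINGER EQUATION

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\psi_N$ be the $N$-soliton solution of the focusing nonlinear Schrödinger equation with eigenvalues that are i.i.d. in a planar domain, and with norming constants equal to $1/N$ times a smooth function of the eigenvalues. Girotti, Grava, McLaughlin and Najnudel proved that on compact sets of space-time $\psi_N$ converges to a soliton gas $\psi_\infty$, with Gaussian fluctuations. We determine where these two theorems stop being true.

For $|x|+|t|=O(\log N)$, the Law of Large Numbers holds while the squared Jost solution of $\psi_\infty$ stays below $N^{1/2-\epsilon}$ on the domain, and fails once it exceeds $N^{1/2+\epsilon}$. For regular data we locate the threshold of the Central Limit Theorem up to a power of $\log N+|x|+|t|$. Past the threshold, and up to distances that are a power of $N$, we show that $\psi_N$ is uniformly close to a solution with Gaussian spectral data. For shielded gases we compute the limit of $|\psi_N|^2$ on the logarithmic scale. For the disc, the first deviation from $\psi_\infty$ is a single soliton whose position has Gumbel fluctuations.

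## 1. Introduction

The subject of this paper is the focusing nonlinear Schrödinger (fNLS) equation

$$i\psi_t+\tfrac12\psi_{xx}+|\psi|^2\psi=0,\qquad (x,t)\in\mathbb R^2, \tag{1.1}$$

and its $N$-soliton solutions with *random eigenvalues*. We ask how far in space and time such a solution is described by its averaged spectral data, and what replaces that description further out.

A soliton gas solution is obtained by letting $N\to\infty$ at fixed $(x,t)$. Its behaviour for large $x$ and $t$ is usually studied afterwards, as in [8] for KdV and [19] for fNLS. Such asymptotics describe the $N$-soliton solution only where the two limits can be exchanged.

Bertola, Grava and Orsatti [2] considered eigenvalues filling a planar domain. They found that the limit can be a single soliton, an effect they called *soliton shielding*, and they posed the regime $|x|\asymp\log N$ as an open problem. For i.i.d. eigenvalues, Girotti, Grava, McLaughlin and Najnudel [10] proved a Law of Large Numbers and a Central Limit Theorem for $(x,t)$ in a fixed compact set. Limit theorems near a peak of large amplitude were later obtained for other ensembles in [9, 11].

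The closest result on growing regions is due to Mazzuca and Piorkowski [16]. They prove a Law of Large Numbers on the scale $\log N$ for the Toda lattice, with eigenvalues on an interval and positive norming constants. They control the noise through the $g$-function of the averaged problem, and no breakdown occurs on that scale. For a general planar domain no $g$-function is known, and we shall see that a breakdown can occur. A related effect for Padé approximants of noisy series is studied in [6].

We remove the restriction to compact sets in [10] (Theorem 2.1) and find the thresholds of both limit theorems (Theorems 2.2 and 2.3). We then prove the limit theorems that hold past the threshold (Theorem 2.4), and apply them to the problem of [2] for uniformly sampled eigenvalues (Theorems 2.5 and 2.6).

## 2. Statement of results

**2.1. Random $N$-soliton solutions.** Let $\mathcal D$ be a bounded connected open set with closure $\overline{\mathcal D}\subset\mathbb C_+$, and let $\mu$ be its normalized area measure. Let $r$ be of class $C^1$ near $\overline{\mathcal D}$. The eigenvalues $\lambda_1,\dots,\lambda_N$ are i.i.d. with law $\mu$, and the norming constants are $r(\lambda_k)/N$. Since norming constants are nonzero, we assume that $r$ has no zeros in $\mathcal D$. This is the setting of [10]. We call the data *regular* if $\mathcal D$ is Lipschitz and $r$ has no zeros in $\overline{\mathcal D}$. Put

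$$\nu_N=\frac1N\sum_{k=1}^N r(\lambda_k)\delta_{\lambda_k},\qquad \nu=r\mu,\qquad \theta(z;x,t)=2ixz+2itz^2 .$$

Fix a closed disc $U\subset\mathbb C_+$ with $\overline{\mathcal D}$ in its interior. For a complex measure $\sigma$ on $U$ we write $\sigma(f)=\int f\,d\sigma$. We identify two measures if they agree on all functions holomorphic near $U$. By Cauchy's formula, $f\mapsto f'(z)$ is then a measure for each $z\in\mathcal D$.

The reflectionless inverse problem is the system

$$a(z)=-\int\frac{\overline{b(w)}}{z-\bar w}\,d\bar\sigma(w),\qquad b(z)=1+\int\frac{\overline{a(w)}}{z-\bar w}\,d\bar\sigma(w). \tag{2.1}$$

It has a unique solution $m_\sigma=(a,b)^\top$ by Lemma 3.1, and we set $\psi_\sigma=2i\lim_{z\to\infty}za(z)$. Each measure $\nu'$ gives a solution of (1.1) and its Jost solution,

$$\psi[\nu'](x,t)=\psi_{e^\theta\nu'},\qquad \phi[\nu'](z;x,t)=e^{\theta/2}m_{e^\theta\nu'}(z).$$

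We also use the $\tau$-function and the *amplification factor*,

$$\log\tau[\nu'](x,t)=\int_x^\infty(y-x)\,|\psi[\nu'](y,t)|^2dy,\qquad A[\nu'](x,t)=\max\Big\{1,\ \max_{z\in\overline{\mathcal D}}|\phi[\nu'](z;x,t)|^2\Big\}. \tag{2.2}$$

The random $N$-soliton solution is $\psi_N=\psi[\nu_N]$, and the soliton gas of [10] is $\psi_\infty=\psi[\nu]$. Indeed, in $\mathbb C_+$ the vector $m$ is the second column of the solution of the Riemann–Hilbert (RH) problems 2.2 and 2.3 of [10]; see (3.3). We write $\tau_N=\tau[\nu_N]$, $\tau_\infty=\tau[\nu]$ and $A=A[\nu]$.

Let $\mathbb W_N(f)=N^{-1/2}\sum_k(f(\lambda_k)-\mu(f))$. Let $\mathbb W$ be the real centred Gaussian process with covariance $\mu(fg)-\mu(f)\mu(g)$, extended linearly to complex $f$. With $(\phi_1,\phi_2)^\top=\phi[\nu]$, set

$$G_1=-2i\big[r\phi_1^2+\overline{r\phi_2^2}\big],\qquad \mathcal G(x,t)=\mathbb W(G_1(\cdot\,;x,t)),\qquad V(x,t)=\mathbb E|\mathcal G(x,t)|^2 .$$

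Theorems 2.6 and 2.7 of [10] state that, for $(x,t)$ in a compact set, $\psi_N\to\psi_\infty$ in mean and $\sqrt N(\psi_N-\psi_\infty)\to\mathcal G$ in law.

Below, $C$ and $c$ are positive constants that depend only on the data and on parameters declared fixed. We write $Q_L=\{|x|+|t|\le L\}$. Outside Theorem 2.1, $N$ and $L$ are large.

**2.2. The threshold.** Our first result holds in the whole plane.

**Theorem 2.1 (Global bounds).** *Let $S(x,t)=\int|re^\theta|^2d\mu$. For all $N\ge1$ and $(x,t)\in\mathbb R^2$,*

$$\mathbb E\sup_{y\ge x}|\psi_N-\psi_\infty|^2(y,t)+\mathbb E\sup_{y\ge x}\Big|\psi_N-\psi_\infty-\frac{\mathbb W_N(G_1)}{\sqrt N}\Big|(y,t)\le \frac{C\,S(x,t)}N .$$

*Moreover $|\psi_N|+|\psi_\infty|\le C(1+|x|+|t|)$ for every configuration of eigenvalues.*

The condition $S\ll N$ cannot be weakened in general, by Theorem 2.6. For a given gas, however, the threshold is set by $A$.

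**Theorem 2.2 (Threshold for the Law of Large Numbers).** *Fix $K\ge1$ and $\epsilon>0$. With probability tending to $1$, the following holds for all $(x,t)\in Q_{K\log N}$.*

*(i) If $A(x,t)\le N^{1/2-\epsilon}$, then $|\psi_N-\psi_\infty|+|\log\tau_N-\log\tau_\infty|\le N^{-\epsilon/2}$ at $(x,t)$.*

*(ii) If $A(x,t)\ge N^{1/2+\epsilon}$, then*

$$\log\tau_N(x,t)-\log\tau_\infty(x,t)\ge c\log^2N,\qquad \sup_{y\ge x}|\psi_N(y,t)-\psi_\infty(y,t)|\ge c .$$

In the next two theorems, the eigenvalues and $\mathbb W$ are coupled as in Lemma 4.1.

**Theorem 2.3 (Threshold for the Central Limit Theorem).** *Let the data be regular and let $\log N\le L\le N^{1/150}$. With probability at least $1-C/L$, the following holds for all $(x,t)\in Q_L$.*

*(i) If $V(x,t)\le NL^{-26}$, then $|\psi_N-\psi_\infty|\le CL^{-8}$ and*

$$\big|\sqrt N(\psi_N-\psi_\infty)-\mathcal G\big|\le CL^{-1}\sqrt{1+V}.$$

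*(ii) If $V(x,t)\ge NL^4$, then $\sqrt N\,|\psi_N-\psi_\infty|\le CL^{-1}\sqrt V$.*

Consider $\sqrt{N/V}(\psi_N-\psi_\infty)$ along a sequence of points with $V\ge c$. In case (i) it is asymptotically a Gaussian of unit variance. In case (ii) it tends to zero, so the Central Limit Theorem fails. The thresholds of Theorems 2.2 and 2.3 agree, since Appendix A shows that for regular data

$$cL^{-4}A^2\le1+V\le CA^2\quad\text{on }Q_L. \tag{2.3}$$

**2.3. Beyond the threshold.** Let $\xi$ be the random measure with $\xi(f)=\mathbb W(rf)$ for holomorphic $f$, constructed in Lemma 4.1. Define the Gaussian data $\hat\nu_N=\nu+N^{-1/2}\xi$ and the deterministic function

$$\mathcal T_N(x,t)=\sup\big\{\log\tau[\nu+\eta](x,t):\ \eta\text{ a measure on }\overline{\mathcal D}\text{ of total variation}\le N^{-1/2}\big\}.$$

**Theorem 2.4 (Nonlinear limit theorems).** *Let the data be regular and let $\log N\le L\le N^{1/150}$. With probability at least $1-C/L$,*

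$$\sup_{Q_L}\big|\psi_N-\psi[\hat\nu_N]\big|\le CL^{21}N^{-1/6},\qquad \sup_{Q_L}|\log\tau_N-\mathcal T_N|\le CL\log L .$$

No condition on $A$ or $V$ is needed here. The first bound is $O(N^{-2/75})$.

We call the gas *shielded* if $B\nu=0$ for some finite Blaschke product $B$. This includes every case in which $\nu$ is equivalent to finitely many point masses, such as a disc with $r$ holomorphic [2]. Let

$$g(z,w)=\log\Big|\frac{z-\bar w}{z-w}\Big|,\qquad \varphi(z)=2\operatorname{Re}\theta(z;X,T)-1,$$

and define

$$\mathcal F(X,T)=\max_{\omega}\Big\{\int\varphi\,d\omega-2\iint g\,d\omega\,d\omega\Big\},\qquad X_c(T)=\max_{z\in\overline{\mathcal D}}\Big(-2T\operatorname{Re}z-\frac1{4\operatorname{Im}z}\Big).$$

The first maximum is over finite positive measures on $\overline{\mathcal D}$.

**Theorem 2.5 (Breakdown of shielding).** *Let the gas be shielded and put $\ell=\log N$. Then $\ell^{-2}\log\tau_N(\ell X,\ell T)\to\mathcal F(X,T)$ locally uniformly, in probability. Hence for each $T$, as distributions in $X$ and in probability,*

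$$|\psi_N(\ell X,\ell T)|^2\longrightarrow\partial_X^2\mathcal F(X,T).$$

*The support of the limit is exactly $(-\infty,X_c(T)]$. If $X>X_c(T)$, then $\sup_{y\ge\ell X}|\psi_N-\psi_\infty|(y,\ell T)\to0$ in probability.*

**Theorem 2.6 (The front).** *Let $\mathcal D$ be a disc with centre $\lambda_0$ and highest point $z_+$. Let $r$ be holomorphic and without zeros near $\overline{\mathcal D}$. Define $x_N$ by $S(x_N,0)=N$, so that*

$$x_N=-\frac{\log N+\frac32\log\log N}{4\operatorname{Im}z_+}+O(1).$$

*Then $\psi_N(x_N+y,t)$ converges in law, locally uniformly in $(y,t)$, to the one-soliton solution with eigenvalue $z_+$ and norming constant $\big(\frac{z_+-\lambda_0}{z_+-\bar\lambda_0}\big)^2Z$. Here $Z$ is a standard complex Gaussian variable.*

The position of this soliton is an affine function of the Gumbel variable $-\log|Z|^2$, while $\psi_\infty(x_N+y,t)\to0$. Together with Theorem 2.1 this gives an exact criterion for the disc: $\psi_N(\cdot,0)-\psi_\infty(\cdot,0)\to0$ uniformly on $[y_N,\infty)$, in probability, if and only if $y_N-x_N\to+\infty$.

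*Remark* 2.7. The threshold need not lie at distance $\log N$. Remark 5.4 gives regular data for which it lies beyond a power of $N$. On scales much larger than $\log N$ we locate the failure of the Central Limit Theorem, but not that of the Law of Large Numbers. We do not claim that the exponents in Theorems 2.3 and 2.4 are optimal.

**Outline of the paper.** Section 3 contains the deterministic estimates, and Section 4 treats the region below the threshold. In Section 5 we show that the noise keeps the amplification factor of the *random* solution from growing much beyond $\sqrt N$. This lets us perturb around the random solution in Section 6. Section 7 treats shielded gases.

## 3. Error analysis for general spectral data

Let $h_0=\frac13\operatorname{dist}(\mathcal D,\partial U)$. For $h\le h_0$, let $\mathcal D^h$ be the closed $h$-neighbourhood of $\mathcal D$. Define $\|\sigma\|$ as the supremum of $|\sigma(f)|$ over all $f$ holomorphic near $U$ with $|f|\le1$ on $U$. Define $\|\sigma\|_h\ge\|\sigma\|$ in the same way, requiring $|f|\le1$ only on $\mathcal D^h$. If $\zeta$ is an affine map of $U$ onto the unit disc, expanding $f$ in powers of $\zeta$ gives

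$$\|\sigma\|^2\le\sum_{k\ge0}|\sigma(\zeta^k)|^2. \tag{3.1}$$

**3.1. Exact comparison of two solutions.** We use Hankel operators, as is done for KdV in [12]. The Hardy space $H^2(\mathbb C_+)$, with $\langle f,g\rangle=\frac1{2\pi}\int_{\mathbb R}f\bar g$, has reproducing kernel $k_w(z)=i/(z-\bar w)$. For $f$ holomorphic near $U$ put

$$\Gamma f=\Gamma_\sigma f=\int\overline{f(w)}\,k_w\,d\bar\sigma(w).$$

This operator is antilinear, and $\langle g,\Gamma f\rangle=\sigma(fg)$. Hence $\Gamma^2$ is linear on $H^2$, with $\langle\Gamma^2f,f\rangle=\|\Gamma f\|^2\ge0$. We set $R=(1+\Gamma^2)^{-1}$.

**Lemma 3.1.** *The system (2.1) has a unique solution. It satisfies $|m|\le1$ in $\mathbb C_+$, and $|\psi_\sigma|\le C\log(2+\|\sigma\|)$.*

*Proof.* The system reads

$$\Gamma b=-ia,\qquad \Gamma a=i(b-1). \tag{3.2}$$

Eliminating $b$ gives $(1+\Gamma^2)a=i\Gamma1$, which has a unique solution in $H^2$.

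Write $f^*(z)=\overline{f(\bar z)}$ and $F(z)=\int\frac{d\sigma(w)}{z-w}$. By (2.1), in $\mathbb C_+\setminus U$,

$$\boldsymbol X:=\begin{pmatrix}b^*&a\\-a^*&b\end{pmatrix}=\boldsymbol Y\begin{pmatrix}1&0\\F&1\end{pmatrix},\qquad \boldsymbol Y(z)=\left(\binom10+\int\frac{m(w)-m(z)}{z-w}d\sigma(w),\ \ m(z)\right). \tag{3.3}$$

The matrix $\boldsymbol Y$ is holomorphic in $\mathbb C_+$. So $\det\boldsymbol X=aa^*+bb^*$ extends across $U$ and, by symmetry, across its mirror image. By Liouville's theorem, $\det\boldsymbol X=\det\boldsymbol Y=1$. Thus $|m|=1$ on $\mathbb R$, and $|m|\le1$ in $\mathbb C_+$.

Let $u=\log(2+\|\sigma\|)$. On a fixed disc about $0$, the function $f(s)=a(1/s)$ is holomorphic and bounded by $\|\sigma\|$. It is bounded by $1$ on the real diameter. The two-constants theorem in each half-disc gives $|f(s)|\le e^{Cu|s|}$. Cauchy's estimate on $|s|=c/u$ gives $|\psi_\sigma|=2|f'(0)|\le Cu$. □

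**Lemma 3.2.** *Let $\tilde\sigma=\sigma+\eta$, and let $\boldsymbol J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Then*

$$\psi_{\tilde\sigma}-\psi_\sigma=-2i\big[\eta(\tilde aa)+\overline{\eta(\tilde bb)}\big], \tag{3.4}$$

$$\tilde m(z)-m(z)=\int\frac{\det(m(z),m(w))}{z-w}\,\tilde m(w)\,d\eta(w)-\int\frac{m(w)^\dagger m(z)}{z-\bar w}\,\boldsymbol J\,\overline{\tilde m(w)}\,d\bar\eta(w). \tag{3.5}$$

*In particular $|\psi_{\tilde\sigma}-\psi_\sigma|\le4\|\eta\|$ and $\sup_U|\tilde m-m|\le C\|\eta\|$, for all $\sigma$ and $\eta$.*

*Proof.* Let $\boldsymbol{\mathcal E}=\tilde{\boldsymbol X}\boldsymbol X^{-1}$, and let $\boldsymbol P$ be the rank-one matrix $\tilde m\,(b,-a)$. By (3.3), $\boldsymbol{\mathcal E}=\tilde{\boldsymbol Y}\boldsymbol Y^{-1}+(\tilde F-F)\boldsymbol P$ in $\mathbb C_+\setminus U$. Also $\boldsymbol{\mathcal E}(z)=\boldsymbol J\,\overline{\boldsymbol{\mathcal E}(\bar z)}\,\boldsymbol J^{-1}$. Liouville's theorem gives

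$$\boldsymbol{\mathcal E}(z)=\boldsymbol I+\int\frac{\boldsymbol P(w)}{z-w}d\eta(w)+\int\frac{\boldsymbol J\,\overline{\boldsymbol P(w)}\,\boldsymbol J^{-1}}{z-\bar w}d\bar\eta(w).$$

The $(1,2)$ entry at infinity gives (3.4). The relation $\tilde m=\boldsymbol{\mathcal E}m$ gives (3.5), which extends to $\mathbb C_+$ by analyticity. The two bounds follow from $|m|,|\tilde m|\le1$ in $\mathbb C_+$ and Cauchy's estimate. □

Formula (3.4) is a generalized Wronskian relation in the sense of [5]. A similar positivity is used in [1] to prove Lipschitz bounds for the discrete $SU(2)$ transform.

**Lemma 3.3.** *For $z,w\in\mathbb C_+$,*

$$Rk_w(z)=k_w(z)\,m(w)^\dagger m(z),\qquad R\Gamma k_w(z)=\frac{\det(m(w),m(z))}{z-w}. \tag{3.6}$$

*Moreover $|\sigma(k_w^2a^2)|$ and $|\sigma(k_w^2b^2)|$ are at most $2\|k_w\|^2$.*

*Proof.* These are resolvent formulas of the type found in [13], and we verify them directly. Let $\Delta_wf=(f-f(w))/(z-w)$. Partial fractions give

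$$\Gamma(k_wf)=-i\Delta_w\Gamma f,\qquad (z-\bar w)\Gamma f=\Gamma\big((\cdot-w)f\big)+i\,\overline{\sigma(f)}.$$

The first identity and (3.2) give $\Gamma(k_wa)=\Delta_wb$ and $\Gamma(k_wb)=-\Delta_wa$. Both are bounded by $2|k_w|$ on $\mathbb R$. Pairing them with $k_wa$ and $k_wb$ proves the last claim.

Put $u=k_w\,m(w)^\dagger m$. Then $v:=\Gamma u=\det(m(w),m)/(z-w)$. The equation $\det\boldsymbol Y(w)=1$ says that $\sigma(v)=1-b(w)$. The second identity now gives

$$(z-\bar w)\Gamma v=\overline{a(w)}\,\Gamma b-\overline{b(w)}\,\Gamma a+i\big(1-\overline{b(w)}\big)=i\big(1-m(w)^\dagger m\big).$$

Thus $\Gamma^2u=k_w-u$. Hence $u=Rk_w$ and $v=R\Gamma k_w$. □

**3.2. The $\tau$-function.** Let $B_w(z)=(z-w)/(z-\bar w)$ and $q=\max_U|B_i|<1$. The subspace $B_i^nH^2$ has codimension $n$, and on it $\|\Gamma f\|\le C\|\sigma\|q^n\|f\|$. So $\Gamma^2$ is of trace class, and $\tau_\sigma:=\det(1+\Gamma^2)$ satisfies

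$$0\le\log\tau_\sigma\le C\log^2(2+\|\sigma\|). \tag{3.7}$$

In an orthonormal basis $(e_j)$ we have $\Gamma^2=H^\dagger H$, where $H=H_\sigma=[\sigma(e_ie_j)]$. The Cauchy–Binet formula gives a sum over all finite minors,

$$\tau_\sigma=\sum_{|I|=|J|}|\det H_{IJ}|^2 . \tag{3.8}$$

In particular, $\log\tau_{\sigma+s\eta}$ is subharmonic in $s\in\mathbb C$.

**Lemma 3.4.** *Let $B=B_{z_1}\cdots B_{z_n}$, with repetitions allowed.*

*(a) For real $s$, $\frac d{ds}\log\tau_{\sigma+s\eta}\big|_{s=0}=2\operatorname{Re}\eta(\det(m,m'))$. Hence $|\log\tau_{\sigma+\eta}-\log\tau_\sigma|\le C\|\eta\|$.*

*(b) $\tau_{B\sigma}\ge\tau_\sigma\prod_j|m_\sigma(z_j)|^2$.*

*(c) Suppose that $B\eta=0$, and let $e_1,\dots,e_n$ be an orthonormal basis of $(BH^2)^\perp$. There is a monic polynomial $p$ of degree $n$ such that, for all $s\in\mathbb C$,*

$$\tau_{\sigma+s\eta}\ge|p(s)|^2\,\big|\det[\eta(e_ie_j)]_{i,j\le n}\big|^2\,\tau_{B^2\sigma}.$$

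*Proof.* (a) The derivative equals $2\operatorname{Re}\operatorname{tr}(R\Gamma\Gamma_\eta)$, and $\Gamma\Gamma_\eta f=\int f(w)\,\Gamma k_w\,d\eta(w)$. The trace is therefore $\int(R\Gamma k_w)(w)\,d\eta(w)$. Now use (3.6).

(b) By (3.6),

$$|m(z)|^2=\langle Rk_z,k_z\rangle/\|k_z\|^2. \tag{3.9}$$

Since $\Gamma_{B_z\sigma}f=\Gamma(B_zf)$, the number $\tau_{B_z\sigma}$ is the determinant of the compression of $1+\Gamma^2$ to $B_zH^2=k_z^\perp$. Cramer's rule gives $\tau_{B_z\sigma}=|m(z)|^2\tau_\sigma$.

Next, $\langle g,\Gamma_{B_z\sigma}f\rangle=\langle B_zg,\Gamma f\rangle$, so $\Gamma_{B_z\sigma}^2\le\Gamma^2$. Inversion reverses the order of positive operators. Hence (3.9) gives $|m_{B_z\sigma}|\ge|m_\sigma|$ in $\mathbb C_+$. Induction on $n$ proves (b).

(c) Complete the basis by the vectors $Bf_j$, where $(f_j)$ is an orthonormal basis of $H^2$. Then $H_\eta$ is supported in the first $n\times n$ block. The complementary diagonal block of $H_\sigma$ is $H_{B^2\sigma}$.

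The minors of $H_\sigma+sH_\eta$ therefore form an $\ell^2$-valued polynomial $P(s)$ of degree at most $n$. Its coefficient $P_n$ consists of zeros and of the minors of $H_{B^2\sigma}$ multiplied by $\det[\eta(e_ie_j)]$. If $P_n=0$ there is nothing to prove. Otherwise take $p(s)=\langle P(s),P_n\rangle/\|P_n\|^2$, and use (3.8) and the Cauchy–Schwarz inequality. □

We recall two classical facts for finitely supported $\nu'$ [20]. First, $|\psi[\nu']|^2=\partial_x^2\log\tau_{e^\theta\nu'}$. Second, $\phi=\phi[\nu']$ solves the Lax equations

$$\phi_x=(-iz\boldsymbol\sigma_3+\boldsymbol\Psi)\phi,\qquad i\phi_t=(z^2\boldsymbol\sigma_3+iz\boldsymbol\Psi+\boldsymbol H)\phi,$$

where $\boldsymbol\sigma_3=\operatorname{diag}(1,-1)$, $\boldsymbol\Psi=\left(\begin{smallmatrix}0&\psi\\-\bar\psi&0\end{smallmatrix}\right)$, and $\boldsymbol H$ is Hermitian. Consequently

$$\tau[\nu']=\tau_{e^\theta\nu'},\qquad \big|\nabla_{x,t}\log|\phi(z;x,t)|\big|\le C(1+|\psi(x,t)|)\quad(z\in U). \tag{3.10}$$

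Finitely supported measures are dense for $\|\cdot\|$. So Lemmas 3.2 and 3.4(a) extend (3.10) to every $\nu'$.

**3.3. A small norm argument around an arbitrary solution.** Let $E\subset\overline{\mathcal D}$ be a continuum of diameter at least $\frac12\operatorname{diam}\mathcal D$. By Beurling's projection theorem [7, Ch. III], the harmonic measure of $\partial U$ in $U\setminus E$, seen from $z$, is at most $C\operatorname{dist}(z,E)^{1/2}$. Hence, if $f$ is holomorphic with $|f|\le M$ on $E$ and $|f|\le Me^u$ on $U$, where $u\ge0$, then

$$|f(z)|\le M\exp\big(Cu\operatorname{dist}(z,E)^{1/2}\big),\qquad z\in U. \tag{3.11}$$

On $U\times Q_L$, every Jost solution satisfies $|\phi|^2\le|e^\theta|\le e^{C_0L}$ for a fixed $C_0$.

**Proposition 3.5.** *Let $(x,t)\in Q_L$ and $h=L^{-2}$. Suppose that $\varepsilon:=A[\nu']\,\|\eta\|_h\le c_0L^{-2}$, where $c_0$ is a small constant. Let $\phi,\psi,\tau$ correspond to $\nu'$, and $\tilde\phi,\tilde\psi,\tilde\tau$ to $\nu'+\eta$. Then*

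$$A[\nu'+\eta]\le CA[\nu'],\qquad|\tilde\psi-\psi|\le C\varepsilon,\qquad|\log\tilde\tau-\log\tau|\le CL^2\varepsilon,$$

$$\big|\tilde\psi-\psi+2i\big[\eta(\phi_1^2)+\overline{\eta(\phi_2^2)}\big]\big|\le CL^2\varepsilon^2 .$$

*Proof.* By (3.11), $|\phi|^2\le CA[\nu']$ on $\mathcal D^{2h}$. Apply Lemma 3.2 to $e^\theta\nu'$ and $e^\theta\eta$, and distribute the exponentials. Then (3.4) and (3.5) hold with $\phi,\tilde\phi$ in place of $m,\tilde m$, and with the measure $\eta$.

For $z,w\in\mathcal D^h$, both kernels in (3.5) are at most $Ch^{-1}A[\nu']$. For the first kernel this follows from the maximum principle in the disc $|w-z|\le h$. Therefore

$$\sup_{\mathcal D^h}|\tilde\phi-\phi|\le CL^2\varepsilon\sup_{\mathcal D^h}|\tilde\phi| .$$

For small $c_0$ we get $\sup_{\mathcal D^h}|\tilde\phi|^2\le CA[\nu']$. Both bounds on $\tilde\psi$ now follow from (3.4).

The bound on $A$ also holds for $\nu'+s\eta$ with $0\le s\le1$. Along this segment, (3.11) and Cauchy's estimate give $|e^\theta\det(m,m')|=|\det(\phi,\phi')|\le CL^2A[\nu']$ on $\mathcal D^h$. Lemma 3.4(a) gives the bound on $\tilde\tau$. □

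## 4. Convergence below the threshold: proof of Theorems 2.1 and 2.3

**Proof of Theorem 2.1.** Let $\eta=e^\theta(\nu_N-\nu)$. Since $\max_{\overline{\mathcal D}}|\zeta|<1$, independence and (3.1) give

$$\mathbb E\|\eta\|^2\le\frac1N\sum_k\int|re^\theta\zeta^k|^2d\mu\le\frac{CS(x,t)}N .$$

By Lemma 3.2, $|\psi_N-\psi_\infty|\le4\|\eta\|$. Replacing $\tilde m$ by $m$ in (3.4) produces $N^{-1/2}\mathbb W_N(G_1)$, with an error of at most $C\|\eta\|^2$. Passing from $x$ to $y\ge x$ multiplies $\eta$ by $e^{2i(y-x)z}$, which does not increase $\|\eta\|$. The deterministic bound follows from Lemma 3.1. □

**Lemma 4.1.** *Let $\xi_N=\sqrt N(\nu_N-\nu)$. The eigenvalues and $\mathbb W$ can be coupled so that, for every $L\ge\log N$ and $h=L^{-2}$, the event*

$$\Omega_L=\big\{\|\xi_N\|_h+\|\xi\|_h\le L^3,\quad\|\xi_N-\xi\|_h\le L^8N^{-1/6}\big\}$$

*has probability at least $1-C/L$.*

*Proof.* Let $\chi_h$ be a smooth radial mollifier of radius $h$, and put $f_z(\lambda)=r(\lambda)\chi_h(z-\lambda)$. By the mean value property, $\xi_N$ is equivalent to the measure $\mathbb W_N(f_z)\,d^2z$ on $\mathcal D^h$.

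We define $\xi=\mathbb W(f_z)\,d^2z$. By Fubini's theorem, $\xi(f)=\mathbb W(rf)$ almost surely for holomorphic $f$. Testing on monomials shows that the class of $\xi$ does not depend on $h$. Since $\|f_z\|_{L^2(\mu)}\le C/h$, we have $\mathbb E\|\xi_N\|_h+\mathbb E\|\xi\|_h\le C/h$.

Cut $\mathcal D$ into $O(d^{-2})$ cells of diameter at most $d=N^{-1/6}$. Choose a map $\Lambda:[0,1]\to\mathcal D$ that sends Lebesgue measure to $\mu$ and for which the preimage of each cell is an interval. The Komlós–Major–Tusnády theorem [14] gives i.i.d. uniform variables $u_k$, with empirical process $\alpha_N$, and a Brownian bridge $\mathbb B$, such that

$$\mathbb E\sup|\alpha_N-\mathbb B|\le CN^{-1/2}\log N.$$

Put $\lambda_k=\Lambda(u_k)$ and $\mathbb W(f)=\int f\circ\Lambda\,d\mathbb B$.

The function $f_z$ is within $Cdh^{-3}$ of a function that is constant on cells and bounded by $Ch^{-2}$. Hence

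$$\mathbb E|\mathbb W_N(f_z)-\mathbb W(f_z)|\le Cdh^{-3}+Ch^{-2}d^{-2}N^{-1/2}\log N\le CL^7N^{-1/6}.$$

Integrate in $z$ and apply Markov's inequality. □

On $\Omega_L$ we apply Proposition 3.5 with $\nu'=\nu$ and $\eta=N^{-1/2}\xi_N$. At every point of $Q_L$ where $A\le c_0L^{-5}\sqrt N$, we obtain

$$|\psi_N-\psi_\infty|\le\frac{CL^3A}{\sqrt N},\qquad|\log\tau_N-\log\tau_\infty|\le\frac{CL^5A}{\sqrt N}. \tag{4.1}$$

Since $\mathcal G=-2i[\xi(\phi_1^2)+\overline{\xi(\phi_2^2)}]$, we also obtain

$$\big|\sqrt N(\psi_N-\psi_\infty)-\mathcal G\big|\le CL^8A\Big(\frac A{\sqrt N}+N^{-1/6}\Big). \tag{4.2}$$

**Proof of Theorem 2.3.** In case (i), (2.3) gives $A\le CL^2\sqrt{1+V}\le CL^{-11}\sqrt N$. Also $N^{-1/6}\le L^{-25}$. The claims follow from (4.1) and (4.2). In case (ii), Theorem 2.1 gives $\sqrt N|\psi_N-\psi_\infty|\le CL\sqrt N\le CL^{-1}\sqrt V$. □

## 5. Saturation of the random Jost solution

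The factor $A[\nu]$ can be exponentially large in $L$. We now show that $A[\hat\nu_N]$ cannot be much larger than $\sqrt N$. The mechanism is the one behind Wegner's estimate [18] and the regularization of non-normal matrices by noise [17]: a large value forces one Gaussian variable into a small set.

**Lemma 5.1.** *Let $z\in\mathcal D$, and let $\eta(f)=\alpha f'(z)+\beta f(z)$ be deterministic. Let $s$ be a standard normal variable independent of a random measure $\nu'$. Then for all $(x,t)\in\mathbb R^2$ and $u>0$,*

$$\mathbb P\big(|\phi[\nu'+s\eta](z;x,t)|^2>u\big)\le\frac C{|\alpha|u}.$$

*Proof.* Condition on $\nu'$, and put $\sigma=e^\theta(\nu'+s\eta)$. We use Lemma 3.4(c) with $B=B_z^2$, $e_1=k_z/\|k_z\|$ and $e_2=B_ze_1$. The measure $e^\theta\eta$ vanishes on $e_2^2$. Its value on $e_1e_2$ has modulus $|\alpha e^{\theta(z)}|/(2\operatorname{Im}z)^2$. Also $B_z^4e^\theta\nu'=B_z^4\sigma$. Parts (c) and (b) of Lemma 3.4 give

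$$\tau_\sigma\ge c\,|p(s)|^2|\alpha e^{\theta(z)}|^4\,\tau_{B_z^4\sigma}\ge c\,|p(s)|^2|\alpha|^4|\phi(z)|^8\,\tau_\sigma ,$$

where $p$ is a monic quadratic whose coefficients do not depend on $s$. Thus $|p(s)|\le C(|\alpha||\phi(z)|^2)^{-2}$. If $|\phi(z)|^2>u$, then $s$ lies within $C/(|\alpha|u)$ of a root of $p$. □

**Lemma 5.2.** *Let $\Delta\subset\mathcal D$ be a disc with centre $z$ and radius $\rho$, on which $|r/r(z)-1|\le\frac12$. Then $\hat\nu_N$ has the form $\nu'+s\eta$ of Lemma 5.1, with $|\alpha|\ge c|r(z)|\rho^2N^{-1/2}$.*

*Proof.* Let $\mathcal B\subset L^2(\Delta)$ be the space of holomorphic functions vanishing at $z$, and let $\Pi$ be the orthogonal projection onto it. For $f\in\mathcal B$, the real function $f+\bar f$ has mean zero, norm $\sqrt2\|f\|$, and projection $f$. So the real-linear map

$$f\mapsto\Pi\big(\overline{r/r(z)}\,(f+\bar f)\big)$$

differs from the identity by at most $1/\sqrt2$ in norm, and is invertible. Hence there is a real $v\in L^2(\Delta)$ of mean zero such that $\|v\|\le C\rho^2$ and $\Pi(\overline{r/r(z)}\,v)(w)=w-z$. For holomorphic $f$,

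$$\int_\Delta(f-f(z))\,rv\,d^2w=\tfrac\pi2\rho^4\,r(z)f'(z).$$

Extend $v$ by zero and normalize it in $L^2(\mu)$. Then $s=\mathbb W(v)$ is standard normal, and it is independent of the process $\mathbb W(f)-s\mu(fv)$. Take $\eta=N^{-1/2}rv\mu$. □

**Proposition 5.3.** *Consider either of the following cases.*

*(I) The data are regular, $\log N\le L\le N^{1/150}$, and $\Theta=CL^{13}$.*

*(II) The data are arbitrary, $L=K\log N$, and $\Theta=N^\kappa$, where $K\ge1$ and $0<\kappa<1/6$ are fixed.*

*With probability at least $1-C/L$, the event $\Omega_L$ holds and $\sup_{Q_L}A[\hat\nu_N]\le\Theta\sqrt N$.*

*Proof.* Choose a continuum $E\subset\mathcal D$ that comes within distance $d$ of every point of $\overline{\mathcal D}$. Let $\alpha_0$ be a lower bound for $|\alpha|$ in Lemma 5.2 over $z\in E$.

In case (I) take $d=L^{-2}$. Since $\mathcal D$ is Lipschitz, $E$ can be kept at distance $cd$ from $\partial\mathcal D$, so $\alpha_0=cL^{-4}N^{-1/2}$. In case (II) take $d$ small and fixed, so $\alpha_0=c_dN^{-1/2}$.

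Let $\phi=\phi[\hat\nu_N]$ and $A_E=\max(1,\max_E|\phi|^2)$. By (3.11), $A[\hat\nu_N]\le e^{C\sqrt dL}A_E$. By (3.11) and Cauchy's estimate, $|\phi'|\le CL^2A_E^{1/2}$ within distance $L^{-2}$ of $E$. So, for a $cL^{-2}$-net $E'$ of $E$,

$$A_E\le\max\big(1,\,4\max_{E'}|\phi|^2\big).$$

Let $Q'$ be an $L^{-1}$-net of $Q_L$. Both nets have $O(L^4)$ points. By Lemma 5.1 and a union bound, $|\phi|^2\le L^9/\alpha_0$ on $E'\times Q'$ with probability at least $1-C/L$.

On $\Omega_L$, Lemma 3.1 gives $|\psi[\hat\nu_N]|\le CL$ in $Q_L$. By (3.10), $|\phi|$ changes by a bounded factor when $(x,t)$ moves by $1/L$. Hence

$$\sup_{Q_L}A[\hat\nu_N]\le Ce^{C\sqrt dL}L^9/\alpha_0 . \tag{5.1}$$

This proves both cases, provided that in case (II) $d$ is small in terms of $K$ and $\kappa$. □

*Remark* 5.4. The same argument produces gases with a polynomial range of validity. Let $\mathcal D$ be Lipschitz and $p\ge4$. Put

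$$r=i+\sum_{k\in\mathbb Z^2}(1+|k|)^{-p}s_k\mathsf e_k,$$

where $(\mathsf e_k)$ is the real trigonometric basis of a square containing $U$, and the $s_k$ are i.i.d. standard normal. Almost surely these data are regular.

The real function $v(w)=\partial_{\operatorname{Re}w}\chi_\rho(w-z)$ has Sobolev norm of order $p$ at most $C\rho^{-p-2}$. When it is supported in $\mathcal D$, $\mu(fv)$ is a fixed nonzero multiple of $f'(z)$. So $\nu$ itself satisfies Lemma 5.1, with $|\alpha|\ge c\rho^{p+2}$.

The proof of (5.1) and the Borel–Cantelli lemma along $L=2^j$ give $\sup_{Q_L}A=O(L^{2p+13})$ almost surely. For almost every such $r$, Theorem 2.3(i) therefore applies throughout $Q_{N^c}$, with $c=c(p)>0$.

## 6. Beyond the threshold: proof of Theorems 2.2 and 2.4

**Lemma 6.1.** *Let $(x,t)\in Q_L$.*

*(a) If $\|\nu'\|+\|\eta\|\le e^L$ and $u\ge0$, then*

$$\log\tau[\nu'+\eta]\le\max_{|s|=e^{-u}}\log\tau[\nu'+s\eta]+CuL.$$

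*(b) There is a constant $C_1$ such that, if $h\le h_0$ and $\|\eta\|_h\le e^{-C_1\sqrt hL}N^{-1/2}$, then $\log\tau[\nu+\eta]\le\mathcal T_N+C$.*

*(c) Let $z_1,\dots,z_n\in U$ be distinct, let $B=\prod_jB_{z_j}$, and let $w>0$. For some $s$ with $|s|=1$,*

$$\log\tau\Big[\nu+sw\sum_j\delta_{z_j}\Big]\ge\log\tau[B^2\nu]+\sum_j\log|we^{\theta(z_j)}|^2-2\sum_{i\ne j}g(z_i,z_j)-Cn .$$

*Proof.* (a) By subharmonicity, $M(v)=\max_{|s|=e^v}\log\tau[\nu'+s\eta]$ is convex. By (3.7), $M\ge0$ and $M(L)\le CL^2$. Hence $M(0)\le M(-u)+\frac uLM(L)$, which is the claim.

(b) By (3.11), for a suitable $C_1$ and all $f$ holomorphic near $U$,

$$|\eta(f)|\le N^{-1/2}\max\Big(\max_{\overline{\mathcal D}}|f|,\ e^{-C_0L}\max_U|f|\Big).$$

The Hahn–Banach and Riesz theorems give a splitting $\eta=\eta_1+\eta_2$. Here $\eta_1$ is a measure on $\overline{\mathcal D}$ of total variation at most $N^{-1/2}$, and $\|e^\theta\eta_2\|\le1$. By Lemma 3.4(a), removing $\eta_2$ changes $\log\tau$ by at most $C$.

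(c) In the notation of Lemma 3.4(c), a measure $\eta=\sum_j w_j\delta_{z_j}$ satisfies $|\det[\eta(e_ie_j)]|=\det[k_{z_i}(z_j)]\prod_j|w_j|$. Cauchy's determinant formula gives

$$\det[k_{z_i}(z_j)]=\prod_j(2\operatorname{Im}z_j)^{-1}\exp\Big(-\sum_{i\ne j}g(z_i,z_j)\Big). \tag{6.1}$$

Finally, a monic polynomial has modulus at least $1$ somewhere on the unit circle. □

**Proposition 6.2.** *In both cases of Proposition 5.3, on the event described there, we have throughout $Q_L$*

$$|\psi_N-\psi[\hat\nu_N]|\le C\Theta L^8N^{-1/6},\qquad|\log\tau_N-\mathcal T_N|\le CL\log\Theta .$$

*The constant $C$ does not depend on $\kappa$.*

*Proof.* Let $h=L^{-2}$. Apply Proposition 3.5 around $\hat\nu_N$, with $\eta=\nu_N-\hat\nu_N$. Here $\varepsilon\le\Theta L^8N^{-1/6}=o(L^{-2})$. This gives the first bound, and also $A[\nu_N]\le C\Theta\sqrt N$.

Let $\eta_1$ be admissible in the definition of $\mathcal T_N$, and put $\eta=\nu+\eta_1-\nu_N$. Then $\|\eta\|_h\le2L^3N^{-1/2}$. For $|s|=\Theta^{-1}L^{-6}$, Proposition 3.5 around $\nu_N$ gives $\log\tau[\nu_N+s\eta]\le\log\tau_N+1$. Lemma 6.1(a) then gives

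$$\log\tau[\nu+\eta_1]\le\log\tau_N+CL\log\Theta .$$

Conversely, take $\eta=\nu_N-\nu$ and $|s|=e^{-C_1}L^{-3}$. Lemma 6.1(b) gives $\log\tau[\nu+s\eta]\le\mathcal T_N+C$. Lemma 6.1(a) then gives $\log\tau_N\le\mathcal T_N+CL\log L$, and $L\le\Theta$. □

Case (I) of this proposition is Theorem 2.4. In case (II), $\kappa$ is arbitrarily small. So for arbitrary data

$$\sup_{Q_{K\log N}}|\log\tau_N-\mathcal T_N|=o(\log^2N)\quad\text{in probability}. \tag{6.2}$$

**Proof of Theorem 2.2.** Let $L=K\log N$. Part (i) follows from (4.1).

For (ii), let $\phi=\phi[\nu]$, and choose $z_0\in\overline{\mathcal D}$ with $|\phi(z_0)|^2\ge N^{1/2+\epsilon}$. Fix $h\le h_0$, depending only on the data, $K$ and $\epsilon$, such that $e^{C_1\sqrt hL}\le N^{\epsilon/2}$.

By the maximum principle, for $1\le j\le n$ the circle $|z-z_0|=jh/n$ contains a point $z_j$ with $|\phi(z_j)|\ge|\phi(z_0)|$. These points satisfy $|z_i-z_j|\ge|i-j|h/n$. Hence

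$$\sum_{i\ne j}g(z_i,z_j)\le\sum_{i\ne j}\log\frac{Cn}{h|i-j|}\le Cn^2 .$$

Take $w=N^{-(1+\epsilon)/2}/n$ in Lemma 6.1(c). The resulting perturbation satisfies the hypothesis of Lemma 6.1(b). By Lemma 3.4(b), $\tau[B^2\nu]\ge\tau_\infty\prod_j|m(z_j)|^4$. Therefore

$$\mathcal T_N-\log\tau_\infty\ge\sum_j\log\big(w^2|\phi(z_j)|^4\big)-Cn^2\ge\epsilon n\log N-C'n^2 .$$

Choose $n$ to be the integer part of a small multiple of $\log N$. Together with (6.2), this gives $\log\tau_N-\log\tau_\infty\ge cL^2$.

Let $\|f\|_*^2=\int_x^\infty(y-x)|f(y)|^2dy$. We have shown that $\|\psi_N\|_*^2-\|\psi_\infty\|_*^2\ge cL^2$. Both norms are at most $CL$ by (3.7), so $\|\psi_N-\psi_\infty\|_*\ge cL$.

By Lemma 3.2, $|\psi_N-\psi_\infty|(y,t)\le Ce^{CL-cy}$ for $y\ge0$. For a large constant $C''$, the range $y\ge C''L$ thus contributes $O(1)$ to this norm. On $[x,C''L]$ the weight $y-x$ has integral $O(L^2)$. Hence $\sup_{y\ge x}|\psi_N-\psi_\infty|\ge c$. □

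## 7. Shielded gases: proof of Theorems 2.5 and 2.6

Suppose that $B\nu=0$. Then for all $(x,t)$, the operator $\Gamma_{e^\theta\nu}$ vanishes on $BH^2$ and has rank at most $\deg B$. So $R$ dominates the projection onto $BH^2$, and (3.9) gives $|B|\le|m|\le1$. It follows that

$$\ell^{-1}\log A(\ell X,\ell T)\to\max\Big(0,\ \max_{z\in\overline{\mathcal D}}\operatorname{Re}\theta(z;X,T)\Big).$$

The curve $X=X_c(T)$ is therefore the threshold of Theorem 2.2.

**Proof of Theorem 2.5.** The passage from a determinant to an energy problem follows the idea of Lax and Levermore [15]. Let $(X,T)$ lie in a compact set, put $(x,t)=(\ell X,\ell T)$, and define

$$E_N=\sup_{n\ge0,\ z_j\in\overline{\mathcal D}}\Big\{\ell\sum_{j\le n}\varphi(z_j)-2\sum_{i\ne j}g(z_i,z_j)\Big\}.$$

Since $g\ge c$ on $\overline{\mathcal D}\times\overline{\mathcal D}$, only $n\le C\ell$ matters. Lemma 6.1(c) with $w=N^{-1/2}/n$, together with $\tau\ge1$, gives $\mathcal T_N\ge E_N-C\ell\log\ell$.

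For the converse, let $\eta$ be admissible for $\mathcal T_N$. Adding a matrix of bounded rank shifts the singular values by a bounded number of places, and all singular values are at most $e^{C\ell}$. So $\log\tau[\nu+\eta]\le\log\tau[\eta]+C\ell$.

By Andréief's identity and Minkowski's inequality, the $\ell^2$-norm of the $n\times n$ minors of $H_{e^\theta\eta}$ is at most

$$\frac1{n!}\int\det[k_{z_i}(z_j)]\prod_j|e^{\theta(z_j)}|\,d|\eta|(z_j).$$

By (6.1), this is at most $C^ne^{E_N/2}/n!$. Now (3.8) gives $\mathcal T_N\le E_N+C\ell$.

Next we show that $\ell^{-2}E_N\to\mathcal F$. For nearly maximizing points, put $\omega_N=\ell^{-1}\sum_j\delta_{z_j}$. For each $M>0$,

$$\ell^{-2}\sum_{i\ne j}g(z_i,z_j)\ge\iint\min(g,M)\,d\omega_N\,d\omega_N-CM/\ell .$$

Passing to a weak limit and letting $M\to\infty$ gives $\limsup\ell^{-2}E_N\le\mathcal F$. The same semicontinuity shows that the maximum defining $\mathcal F$ is attained.

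For the lower bound, take $\omega\ne0$ of finite energy and total mass $|\omega|$. Sample $\lfloor\ell|\omega|\rfloor$ independent points from $\omega/|\omega|$, and take the expectation of the expression in $E_N$. This gives $\liminf\ell^{-2}E_N\ge\mathcal F$.

The functions $\ell^{-2}E_N$ are uniformly Lipschitz in $(X,T)$ on compact sets, so the convergence is locally uniform. With (6.2), this proves the limit of $\log\tau_N$. Differentiating twice gives the limit of $|\psi_N|^2$.

It remains to find the support. If $X\ge X_c(T)$, then $\varphi\le0$ and $\mathcal F=0$. If $X_0<X_c(T)$, a small multiple of area measure on $\{\varphi>0\}\cap\mathcal D$ shows that $\mathcal F(X_0,T)>0$. Let $\omega$ be a maximizer at $X_0$. Optimizing over its multiples gives, for $X$ near $X_0$,

$$\mathcal F(X,T)\ge\frac{\big(\int\varphi\,d\omega\big)^2}{8\iint g\,d\omega\,d\omega},$$

with equality at $X_0$. The right side is a strictly convex quadratic in $X$. So $\mathcal F$ is not affine near $X_0$, and $X_0$ lies in the support of $\partial_X^2\mathcal F$.

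Finally, $S(\ell X,\ell T)=o(N)$ for $X>X_c(T)$, and Theorem 2.1 gives the last claim. □

**Proof of Theorem 2.6.** Laplace's method gives $S(x,0)\asymp|x|^{-3/2}e^{4|x|\operatorname{Im}z_+}$ as $x\to-\infty$. This yields the expansion of $x_N$. It also shows that the probability measures $N^{-1}|re^{2ix_Nz}|^2\mu$ concentrate at $z_+$.

By the mean value property, $e^{2ix_Nz}\nu=\gamma_N\delta_{\lambda_0}$, where $\gamma_N=r(\lambda_0)e^{2ix_N\lambda_0}$. Here $|\gamma_N|\to\infty$ and $|\gamma_N|^2=o(N)$. Let $\eta_N=e^{2ix_Nz}(\nu_N-\nu)$ and $Z_N=\eta_N(1)$. By (3.1),

$$\mathbb E\|\eta_N-Z_N\delta_{z_+}\|^2\le\sum_k\mathbb E\big|\eta_N\big(\zeta^k-\zeta(z_+)^k\big)\big|^2\le\frac CN\int|re^{2ix_Nz}|^2|z-z_+|^2d\mu\to0 .$$

The variable $Z_N$ is a sum of $N$ i.i.d. centred terms of size $O(N^{-1/2}\log^{3/4}N)$. We have $\mathbb E|Z_N|^2=1-|\gamma_N|^2/N\to1$. The mean value property gives $\mathbb EZ_N^2=0$. By Lindeberg's theorem, $Z_N\to Z$ in law.

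By Lemma 3.2, $\psi_N(x_N+y,t)$ differs from the two-soliton solution $\psi[\gamma_N\delta_{\lambda_0}+Z_N\delta_{z_+}](y,t)$ by $o(1)$, locally uniformly and in probability.

Multiply the matrix $\boldsymbol X$ of this two-soliton solution on the right by $\operatorname{diag}(B_{\lambda_0},B_{\lambda_0}^{-1})$. This leaves the potential unchanged and multiplies the norming constant at $z_+$ by $B_{\lambda_0}(z_+)^2$. It moves the pole at $\lambda_0$ to the second column, with a constant of size $O(1/|\gamma_N|)$. The residue conditions form a finite linear system. As $|\gamma_N|\to\infty$, it converges to the uniquely solvable system for one soliton at $z_+$, uniformly for bounded $(Z_N,y,t)$. □

## Appendix A. Size of the variance

**Lemma A.1.** *For regular data, (2.3) holds.*

*Proof.* The upper bound follows from $|G_1|\le CA$. For the lower bound, let $\phi=\phi[\nu]$ and $W=\int|\phi|^4d\mu$.

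If $A>1$, then (3.11) and Cauchy's estimate give $|\phi|^2\ge A/4$ on a disc of radius $cL^{-2}$ centred in $\overline{\mathcal D}$. Since $\mathcal D$ is Lipschitz, $W\ge cL^{-4}A^2$. It therefore suffices to prove that $W\le C(1+V)$ on $\mathbb R^2$.

Suppose instead that $W_n\to\infty$ and $V_n/W_n\to0$ along a sequence of points. Put $f_j^n=\phi_j^2/\sqrt{W_n}$. These functions are holomorphic and bounded in $L^2(\mu)$, and $\|f_1^n\|+\|f_2^n\|\ge1$. Along a subsequence, $f_j^n\to f_j$ weakly, and $F_n=rf_1^n+\overline{rf_2^n}$ converges in $L^2$ to a constant.

We claim that $f_j^n\to f_j$ strongly. We have

$$\partial_zF_n=r\,(f_1^n)'+(\partial_zr)f_1^n+(\partial_z\bar r)\,\overline{f_2^n}.$$

The embedding $L^2(\mathcal D)\subset H^{-1}(\mathcal D)$ is compact, and multiplication by $1/r$ is bounded on $H^{-1}$. Hence $f_1^n$ and $(f_1^n)'$ converge in $H^{-1}$. On a bounded Lipschitz domain, Nečas' inequality [4, Ch. IV] states that

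$$\|f\|_{L^2}\le C\big(\|f\|_{H^{-1}}+\|\nabla f\|_{H^{-1}}\big).$$

So $f_1^n$ converges in $L^2$. The same argument applied to $\overline{F_n}$ treats $f_2^n$. In particular $(f_1,f_2)\ne(0,0)$.

The last claim of Lemma 3.3 and $W_n\to\infty$ give $\int k_w^2\,rf_j\,d\mu=0$ for all $w\in\mathbb C_+$. Multiplying by $\bar w^2$ and letting $w\to i\infty$, we get

$$\int rf_j\,d\mu=0,\qquad j=1,2. \tag{A.1}$$

Thus the constant $rf_1+\overline{rf_2}$ is zero, and $|f_1|=|f_2|$. So $f_1=e^{2i\vartheta}f_2$ for a real constant $\vartheta$, and $e^{i\vartheta}rf_2$ is purely imaginary.

The function $f_2$ has no zeros, because near a zero the argument of $rf_2$ would take every value. Since $\mathcal D$ is connected, $\operatorname{Im}(e^{i\vartheta}rf_2)$ has a constant sign. This contradicts (A.1). □
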